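\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Stochastic PDE limits of the dynamic ASEP\\ with general rates and asymmetry}
\author{Claude}
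\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider corner flip dynamics on the whole line with height-dependent rates. If the rescaled
drift converges to a signed measure $b$ and obeys a one-sided growth bound, then every limit of the
height function solves the stochastic heat equation with drift $b$. No moment or H\"older bounds on
the initial data are needed. For the generalized dynamic ASEP of Corwin, Ghosal and Matetski, we
deduce a necessary and sufficient condition for convergence to the space-time Ornstein--Uhlenbeck
process on the line. For the dynamic ASEP itself, with a time-dependent dynamic parameter, we find
the limit over the whole range from very weak to weak asymmetry. At weak asymmetry it is the KPZ
equation with an exponential wall.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{height function} is a map $s:\Z\to\R$ with $|s(x+1)-s(x)|=1$. We let it evolve by corner
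flips: a local minimum at height $k$ is raised by $2$ at rate $a^\up(k)$, and a local maximum at
height $k$ is lowered by $2$ at rate $a^\dn(k)$. Borodin's dynamic ASEP \cite{Bor} is the case
\begin{equation}\label{rates}
a^\up(k)=\frac{1+\alpha q^{-k}}{1+\alpha q^{-k-1}},\qquad
a^\dn(k)=\frac{q(1+\alpha q^{-k})}{1+\alpha q^{-k+1}},\qquad q\in(0,1),\ \alpha>0 .
\end{equation}
Corwin, Ghosal and Matetski \cite[Thm.~1.1]{CGM} took $q=e^{-\eps}$ and measured heights from
$\log_q\alpha$. They showed that $u^\eps_t(x):=\sqrt\eps\,s_{\eps^{-2}t}(\eps^{-1}x)$ converges to the
solution of the stochastic heat equation (SHE)
\begin{equation}\label{SHE}
\partial_tu=\partial_x^2u+b(u)+\sqrt2\,\xi
\end{equation}
with $b(y)=-y/4$, where $\xi$ is space-time white noise. For linear $b$ the solution is the
space-time Ornstein--Uhlenbeck (OU) process. Their proof uses an exact Hopf--Cole transform and
assumes exponential moments and H\"older bounds for the initial data. They also introduced the
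\emph{generalized dynamic ASEP}, in which $\alpha q^{-k}$ is replaced by $q^{-\ff(k)}$ throughout
\eqref{rates}. For this model they obtained the limit $b(y)=-\fa y/4$ on a ring, assuming that
$\ff(k)=\fa k+O(1+|k|^\beta)$ with $\beta<\frac12$ and $\fa\ge0$.

We answer two questions raised in \cite{CGM}. The first is whether the result for the generalized
model holds on the line. We show that it does, determine the exact condition on $\ff$, and obtain
both as special cases of a theorem for nonlinear and singular drifts. The second is whether a
time-dependent choice of $\alpha$ leads to a limit of KPZ type. We give such a choice and identify
the limit.

We briefly review related work. The duality behind the Hopf--Cole transform was found in \cite{BC}.
A higher spin dynamic ASEP is studied in \cite{GW}, and \cite{RW} derives the hydrodynamic limit of a
related dynamic diffusion model. Corner flip dynamics with position-dependent asymmetry or a wall
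are treated in \cite{EL}, with rates depending on the enclosed area in \cite{GHR}, and with rates
depending on the nearby slopes in \cite{Ya}. These three papers work in finite volume. Equation
\eqref{SHE} with a Dirac drift, the skew SHE, was introduced in \cite{BZ}, and \cite{ABLM} proves
well-posedness for finite measures $b$ and bounded initial data. We know of no earlier improvement
of the convergence theorems of \cite{CGM}.

\subsection{Main results}

Height functions are extended to $x\in\R$ by linear interpolation. Convergence of processes is weak
convergence in $D([0,\infty),C(\R))$, where $C(\R)$ has the locally uniform topology.

\subsubsection{General rates}

Let the heights lie in $c_\eps+\Z$ for some $c_\eps\in\R$, and put
$\Lambda_\eps=\sqrt\eps(c_\eps+\Z)$. We identify a function $g$ on $\Lambda_\eps$ with the measure
$\sqrt\eps\sum_yg(y)\delta_y$, and call $\|g\|=\sqrt\eps\sum_y|g(y)|$ its \emph{mass}. Given
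$\eps$-dependent rates and constants $\rho_\eps\to1$, define
\[
b^\up_\eps(\sqrt\eps k)=\eps^{-3/2}\big(a^\up(k)/\rho_\eps-1\big),\qquad
b^\dn_\eps(\sqrt\eps k)=\eps^{-3/2}\big(1-a^\dn(k)/\rho_\eps\big).
\]
The symbol $\bullet$ stands for either $\up$ or $\dn$.

\begin{assumption}\label{ass}
The rates lie in $[0,2\rho_\eps]$, and:
\begin{enumerate}
\item there is $K$, independent of $\eps$, such that $\sgn(y)\,b_\eps^\bullet(y)\le K|y|$ for $|y|\ge K$;
\item on each compact set the masses of $b_\eps^\bullet$ stay bounded as $\eps\to0$, and
$\frac12(b^\up_\eps+b^\dn_\eps)$ converges vaguely to a signed Radon measure $b$.
\end{enumerate}
\end{assumption}

\begin{defn}\label{adm}
The initial data are \emph{admissible} if $u_0^\eps\Rightarrow u_0$ in $C(\R)$ and, for every
$\delta>0$, the random variables $\int e^{-\delta x^2}|u_0^\eps(x)|\,dx$ are tight as $\eps\to0$.
\end{defn}

We must say what \eqref{SHE} means for a measure $b$. A continuous function $u$ \emph{has local
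times} if, for each $\varphi\in C_c((0,\infty)\times\R)$, the image of $\varphi\,dt\,dx$ under $u$ has
a continuous density $L^\varphi$. In that case $b(u)$ denotes the Radon measure
$\varphi\mapsto\int L^\varphi\,db$, which is the usual composition when $b$ is a function. It suffices
to check the existence of $L^\varphi$ on a countable dense family, because
$|L^\varphi|\le\|\varphi\|_\infty L^\chi$ whenever $\chi\ge\one_{\operatorname{supp}\varphi}$. We write
$P_t=e^{t\partial_x^2}$.

\begin{defn}\label{sol}
A \emph{solution} of \eqref{SHE} is a continuous process $u$ on $[0,\infty)\times\R$, adapted to a
filtration for which $\xi$ is a white noise, with the following almost sure properties. It has local
times, it satisfies \eqref{SHE} in the sense of distributions on $\{t>0\}$, the integrals
$\int e^{-\delta x^2}|u_0|$ are finite for $\delta>0$, and
\begin{equation}\label{growth}
\sup_{t\le T,\,x\in\R}\frac{|u_t(x)|}{P_t|u_0|(x)+\cosh x}<\infty\qquad\text{for every }T .
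\end{equation}
\end{defn}

\begin{thm}\label{main}
Under Assumption~\ref{ass} and for admissible initial data, $u^\eps$ is tight and every limit point
solves \eqref{SHE} with initial data $u_0$. Suppose in addition that either
\begin{enumerate}
\item[(U1)] $b$ is a function and $b(y)-Cy$ is nonincreasing for some $C$, or
\item[(U2)] $b$ is the sum of a Lipschitz function and a finite signed measure.
\end{enumerate}
Then the solution is unique and $u^\eps$ converges to it.
\end{thm}

This contains \cite[Thm.~1.1]{CGM}, whose initial data are admissible and whose rates satisfy
Assumption~\ref{ass} by \eqref{bf} below. It also produces new limits. Adding $2c\eps$ to the single
rate $a^\up(0)$ of the dynamic ASEP with $\alpha=1$ gives the skew drift $-y/4+c\delta_0$. The rates
$1\pm\eps^{3/2}b(\sqrt\eps k)$ with $b(y)=y-y^3$, truncated to $[0,2]$, give the $\Phi^4_1$ equation.

The next theorem shows that the hypotheses are sharp for the generalized dynamic ASEP. Its standing
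assumption holds for every $\ff$ that has the sign of its argument, however large or irregular.

\begin{thm}\label{iff}
Consider the generalized dynamic ASEP on $\Z$ with $q=e^{-\eps}$, where $\ff:\Z\to\R$ satisfies
$k\ff(k)\ge-Ck^2$.
\begin{enumerate}
\item Let $\fa\in\R$ and let the initial data be admissible. Then $u^\eps$ converges as $\eps\to0$ to
the OU process \eqref{SHE} with $b(y)=-\fa y/4$ if and only if
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac2{n^2}\sum_{k=1}^n\ff(k)=\fa=-\lim_{n\to\infty}\frac2{n^2}\sum_{k=1}^n\ff(-k).
\end{equation}
\item Let $|\ff(k)|\le C(1+|k|)$, as for the dynamic ASEP. If $u_0^\eps\Rightarrow u_0$, the
$u_0^\eps$ are bounded below by a constant, and $u^\eps$ is tight, then the initial data are
admissible.
\end{enumerate}
\end{thm}

The main difficulty is that $b^\bullet_\eps$ may oscillate or concentrate on the scale of a single
height level. One therefore needs a local limit theorem for the height, out of equilibrium and in
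infinite volume. To bound $\E e^{i\omega u^\eps_t(x)}$ we replace the dynamics, during the last
$|\omega|^{-3}$ units of time, by the symmetric exclusion process (SSEP). This is a lattice version of
an argument of Fournier and Printems \cite{FP}. The role of the Gaussian is played by the strong
Rayleigh property of the SSEP \cite{BBL,Lig}. The replacement error involves the density that we want
to bound, but the resulting inequality is sublinear and closes. Local times are then obtained by
Fourier inversion, as in \cite{Ber}.

\subsubsection{From very weak to weak asymmetry}

We return to the rates \eqref{rates}, now with $q=e^{-\gamma}$ and $\gamma=\gamma_\eps\ge\eps$. Put
$\theta=(1-\sqrt q)^2$, define $\zeta\ge0$ by $\cosh\zeta=\gamma/\eps$, and let $\alpha$ depend on the
microscopic time through
\begin{equation}\label{alpha}
\alpha(t)=\exp\big(2\zeta+2\theta t\tanh\zeta\big).
\end{equation}
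In the frame moving with $\log_q\alpha(t)$, the rescaled height is
\[
h^\eps_t(x)=\sqrt\eps\,\big(s_{\eps^{-2}t}(\eps^{-1}x)+2\gamma^{-1}\theta\eps^{-2}t\tanh\zeta\big).
\]
The limit will be
\begin{equation}\label{KPZ}
\partial_th=\partial_x^2h+\frac\lambda2(\partial_xh)^2-\frac{1-e^{-\lambda h}}{4\lambda}+\sqrt2\,\xi .
\end{equation}
All expressions are extended to $\lambda=0$ by continuity. A \emph{Hopf--Cole solution} is a continuous
adapted $h$ such that $Z=\Phi(h):=\frac2\lambda(e^{\lambda h/2}-1)$ is a weak solution of the It\^o
equation
\begin{equation}\label{HC}
\partial_tZ=\partial_x^2Z-\frac{\sinh(\lambda h/2)}{2\lambda}+\sqrt2\Big(1+\frac{\lambda Z}2\Big)\xi .
\end{equation}
We also require, conditionally on $h_0$, that $\sup_{t\le T,x}e^{-a|x|}\|Z_t(x)\|_p<\infty$ for some
$a$ and all $p,T$.

\begin{thm}\label{kpz}
Suppose that $\gamma\ge\eps$ and $\gamma/\sqrt\eps\to\lambda\in[0,\infty)$. Suppose that
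$h_0^\eps\Rightarrow h_0$ in $C(\R)$ and that $\sup_x|h_0^\eps(x)|/(1+|x|)$ is tight. Then $h^\eps$
converges to the unique Hopf--Cole solution of \eqref{KPZ} with initial data $h_0$.
\end{thm}

At the endpoint $\gamma=\eps$ we have $\alpha\equiv1$, which is the setting of \cite{CGM}. The same OU
limit persists for all $\eps\le\gamma\ll\sqrt\eps$. For $\lambda>0$, \eqref{KPZ} is the KPZ equation
with an exponential wall, studied in physics as a model of nonequilibrium wetting \cite{MH}.

\subsection{Further directions}

For drifts outside (U1) and (U2) we identify the limit points but do not prove that they coincide.
Theorem~\ref{iff}(2) does not cover data whose positive and negative parts are both large and
cancel. Theorem~\ref{kpz} uses the exact rates \eqref{rates}, and we leave open its analogue for
general rates.

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, $(\F_t)$ for the filtration, and
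$\E_t=\E[\,\cdot\,|\F_t]$. Constants $c,C$ do not depend on $\eps$, which is always small. An event is
\emph{negligible} if its probability is $O(\eps^m)$ for every $m$. On $\eps\Z$ we use the rescaled
gradient $\nabla_\eps$, the Laplacian $\Delta_\eps$, and the semigroup $P_t^\eps=e^{t\Delta_\eps}$,
whose kernel is normalized by $\eps\sum_xp^\eps_t(x)=1$. The kernel of $P_t$ is $p_t$. For two
space-time points we put $\mathsf d=|x-x'|+|t-t'|^{1/2}$. Finally,
\[
\pair{f,\varphi}=\int\eps\sum_{x\in\eps\Z}f_t(x)\varphi(t,x)\,dt .
\]
A deterministic time change lets us take $\rho_\eps=1$. By conditioning, we take the parity of
$s_0(0)-c_\eps$ to be deterministic in all estimates. We drop the superscript $\eps$ when no limit is
in sight.

\subsection*{Outline}

Section~\ref{s2} contains a priori bounds, Section~\ref{s3} the comparison with the SSEP, and
Section~\ref{s4} the averaging estimates. Theorems \ref{main}, \ref{iff} and \ref{kpz} are proved in
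Sections \ref{s5}, \ref{s6} and \ref{s7}. Appendix~\ref{sA} collects heat kernel estimates, and
Appendix~\ref{sB} proves uniqueness for \eqref{SHE}.

\section{Microscopic SHE and a priori bounds}\label{s2}

It is convenient to allow arbitrary predictable rates $a_t^\bullet(x)\in[0,2]$. Give each site two
independent Poisson processes on $\R_+\times[0,2]$, labelled $\up$ and $\dn$. At a point whose mark is
at most the corresponding rate, replace $s(x)$ by
\begin{equation}\label{update}
\min\{s(x-1),s(x+1)\}+1\quad(\up),\qquad \max\{s(x-1),s(x+1)\}-1\quad(\dn).
\end{equation}
We call the rescaled height $u$ a \emph{corner process}. Let $\eta_t^\up(x)$ and $\eta_t^\dn(x)$ be the
indicators of a local minimum and a local maximum at $x$. Since $\Delta s=2(\eta^\up-\eta^\dn)$,
\begin{equation}\label{micro}
du=(\Delta_\eps u+B)\,dt+dM,\qquad
B=2\eps^{-3/2}\big[(a^\up-1)\eta^\up+(1-a^\dn)\eta^\dn\big].
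\end{equation}
The $M(x)$ are orthogonal martingales with
$d\langle M(x)\rangle=4\eps^{-1}(a^\up\eta^\up+a^\dn\eta^\dn)\,dt$. For height-dependent rates,
$B=2b^\up_\eps(u)\eta^\up+2b^\dn_\eps(u)\eta^\dn$. We put
\[
X_t=\int_0^tP^\eps_{t-r}\,dM_r,\qquad \Xi_j(t)=\sup_{r\le t,\ |x-j|\le1}|X_r(x)|\quad(j\in\Z).
\]
The next two lemmas are stated so as to apply in Section~\ref{s7} as well.

\begin{lemma}\label{conv}
Let the $M(x)$ be compensated sums of jumps, no two sites jumping together. Suppose that $M(x)$ jumps
at rate at most $4\eps^{-2}$ and by at most $\sqrt\eps\,Y_{t-}(x)$, where
$\|Y_t(x)\|_p\le Ne^{a|x|}$ for $t\le t_*\le T$ and some $p>12$. Then for $t,t'\le t_*$ and
$|x-x'|\le2$,
\[
\|X_t(x)-X_{t'}(x')\|_p\le CNe^{a|x|}(\eps+\mathsf d)^{1/2},\qquad
\|\Xi_j(t)\|_p\le CNe^{a|j|}(\eps+\sqrt t)^{1/4},
\]
with $C=C(a,p,T)$. If $N$ is bounded in $\eps$, then $X$ is tight with continuous limit points.
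\end{lemma}

\begin{proof}
The increment is the integral against $M$ of the kernel $k$ in \eqref{kernel}, and $\eps|k|\le1$. The
Burkholder--Rosenthal inequality bounds its $p$-th moment by
\[
C\Big(\int\eps\sum_yk^2\|Y\|_p^2\,dr\Big)^{p/2}+C\eps^{p/2-1}\int\eps\sum_yk^2\|Y\|_p^p\,dr ,
\]
so \eqref{kernel} gives the first estimate. In particular
$\|\Delta_\eps X_t(x)\|_p\le CNe^{a|x|}\eps^{-3/2}$. Since $dX=\Delta_\eps X\,dt+dM$, the oscillation of
$X(x)$ over a time interval of length $\eps^2$ has $L^p$ norm at most $CNe^{a|x|}\sqrt\eps$. Apply
Kolmogorov's criterion on the grid $\eps^2\Z\times\eps\Z$, and a union bound over its $O(\eps^{-3})$
cells above $[j-1,j+1]$. As $\frac12-\frac3p>\frac14$, the supremum there of
$|X_t(x)-X_{t'}(x')|/(\eps+\mathsf d)^{1/4}$ has $L^p$ norm at most $CNe^{a|j|}$. The remaining claims
follow.
\end{proof}

The following pathwise bound is in the spirit of those used for reflected equations \cite{DP}. It
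assumes nothing about the drift at bounded heights.

\begin{lemma}\label{max}
Let $Z=\psi+X$, where $\partial_t\psi=\Delta_\eps\psi+B$ and $\psi$ grows at most exponentially in
$x$. Suppose that $\sgn(Z)B\le K|Z|$ whenever $|Z|>K$, for some $K\ge0$. Then for $a>0$ and $t\le T$,
\[
|Z_t(x)|\le C(a,K,T)\Big(P^\eps_t|Z_0|(x)+K+\sum_je^{-a|x-j|}\,\Xi_j(t)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma(x)=\cosh(a)\sum_j\Xi_j(t)/\cosh(a(x-j))$, which we may assume finite. Then
$|X_r|\le\Gamma$ for $r\le t$, and $|\Delta_\eps\Gamma|\le C\Gamma$. For large $C_1$, the function
$\bar\psi_r=e^{C_1r}(P_r^\eps|Z_0|+K+\Gamma)$ therefore satisfies
$(\partial_r-\Delta_\eps)\bar\psi\ge2K\bar\psi$. Wherever $\psi>\bar\psi$ we have $Z>K$, and so
$B\le KZ\le K(\psi-\bar\psi)+2K\bar\psi$. Hence $f=(\psi-\bar\psi)_+$ satisfies
$\partial_rf\le\Delta_\eps f+Kf$ and $f_0=0$. Summing against a decaying exponential and applying
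Gronwall's lemma gives $f=0$. The lower bound is symmetric.
\end{proof}

\begin{cor}\label{apriori}
In the setting of Theorem~\ref{main}, $\sup_Q|u^\eps|$ is tight for each compact $Q$, and every
continuous limit point satisfies \eqref{growth}.
\end{cor}

\begin{proof}
The two lemmas give $|u_t^\eps(x)|\le CP_t^\eps|u_0^\eps|(x)+H_\eps\cosh x$ for $t\le T$, with
$\E H_\eps\le C$. If $|x|\le R$ and $|y|\ge2R+2$, then \eqref{gauss} gives
$p_t^\eps(x-y)\le C(e^{-2\delta y^2}+e^{-\delta|y|/\eps})$ with $\delta=\delta(T)>0$. We control the
first term by admissibility, and the second by $|u_0^\eps(y)|\le|u_0^\eps(0)|+\eps^{-1/2}|y|$. So the
contribution of $|y|\ge R'$ to $P_t^\eps|u_0^\eps|(x)$ tends to zero in probability as $R'\to\infty$,
uniformly in $\eps$, $t\le T$ and $|x|\le R$. Both claims follow.
\end{proof}

\section{Comparison with the symmetric process}\label{s3}

By the SSEP we mean the corner process with all rates equal to $1$.

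\begin{lemma}\label{couple}
Let $u$ be a corner process and let $v$ be an SSEP driven by the same Poisson processes. Then
$\partial_t\E|u-v|\le\Delta_\eps\E|u-v|+\E|B|$. The same holds conditionally on the past.
\end{lemma}

\begin{proof}
For real numbers, $|a\wedge b-a'\wedge b'|+|a\vee b-a'\vee b'|\le|a-a'|+|b-b'|$. By \eqref{update},
this is the claim when all rates of $u$ equal $1$. Otherwise, a corner of $u$ receives additional or
missing flips at rate $\eps^{-2}|a^\bullet-1|$. Each changes the outcome by $2\sqrt\eps$, which accounts
for $|B|$.
\end{proof}

The next lemma is stated in microscopic variables.

\begin{lemma}\label{ssep}
There is $\delta_0>0$ with the following property. Let $\delta\le\delta_0$ and
$1\le\ell\le\delta\sqrt n$. Start the SSEP from a deterministic $s_0$ with
$|s_0(y+\ell)-s_0(y)|\le\delta\ell$ for $|y|\le\sqrt n/\delta$. Then, for $|\vartheta|\le\pi/2$ and
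$F\in\{1,\eta_n^\up(0),\eta_n^\dn(0)\}$,
\[
\big|\E\eta_n^\bullet(0)-\tfrac14\big|\le C\sqrt\delta,\qquad
\big|\E[Fe^{i\vartheta s_n(0)}]\big|\le Ce^{-c\vartheta^2\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\chi_r(y)=s_r(y+1)-s_r(y)$ and $m_r=\E\chi_r=P^1_r\chi_0$. Take $r\in[n/2,n]$ and
$|y|\le2\sqrt n$. Replacing $\chi_0$ by its average over $\ell$ consecutive sites changes $m_r$ by
$O(\ell/\sqrt n)$. By the hypothesis and \eqref{gauss}, it follows that $|m_r(y)|\le C\delta$.

Let $(S,S')$ be two exclusion particles started at $(y-1,y)$. The closed equation for the two-point
function and Duhamel's formula give
\[
\operatorname{Cov}(\chi_r(y-1),\chi_r(y))
=-\int_0^r\E\Big[\one_{S'_w=S_w+1}\big(m_{r-w}(S'_w)-m_{r-w}(S_w)\big)^2\Big]dw .
\]
The gap $S'-S$ is a reflected simple random walk, so it equals $1$ with probability at most
$C(1+w)^{-1/2}$. Also $|\nabla m_w|\le C(1+w)^{-1/2}$. The covariance is therefore
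$O(n^{-1/2}\log n)=O(\sqrt\delta)$. Since $\eta^\bullet(y)=\frac14(1\mp\chi(y-1))(1\pm\chi(y))$, we get
$\E\eta_r^\bullet(y)=\frac14+O(\sqrt\delta)$ for $|y|\le\sqrt n$. This proves the first claim. By
\eqref{micro} it also gives, for small $\delta_0$,
\begin{equation}\label{var}
\Var s_n(0)\ge\int_{n/2}^n\sum_{|y|\le\sqrt n}p^1_{n-r}(y)^2\,dr\ge c\sqrt n .
\end{equation}

For the second claim, first run the process on $[-R,R]$ with frozen endpoints. Put
$\mathsf n_j=(1+\chi_n(j))/2$ and $N=\sum_{j<0}\mathsf n_j$, so that $s_n(0)-2N$ is deterministic. By
\cite[Prop.~5.1]{BBL} (see also \cite[Cor.~5.3]{Lig}), the polynomial $\E\prod_jz_j^{\mathsf n_j}$ does
not vanish when all $z_j$ lie in the open upper half-plane. Let
$W=w_1^{\mathsf n_{-1}}w_2^{\mathsf n_0}$ with $w_1,w_2\in\{1,2\}$. By Hurwitz's theorem, $\E[Wz^N]$ has
only real zeros. Thus, under the law tilted by $W/\E W$, the variable $N$ is distributed as a sum of
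independent Bernoulli variables. Its variance is at least $\frac14\Var N$, because $W/\E W\ge\frac14$.
The identity $|1-p+pe^{2i\vartheta}|^2=1-4p(1-p)\sin^2\vartheta$ now yields
\[
|\E[We^{2i\vartheta N}]|\le4\exp\big(-\tfrac12\sin^2\vartheta\,\Var N\big).
\]
Each $F$ is a fixed linear combination of the four weights $W$, since $\mathsf n=2^{\mathsf n}-1$. Let
$R\to\infty$, and use Fatou's lemma for the variance together with \eqref{var}.
\end{proof}

From now on $\ell=\lfloor\eps^{-1/20}\rfloor$ and $\tau_0=\eps^{13/7}$. We call $u$ \emph{flat} at
$(t,x)$ if
\[
|u_t(x+\eps\ell)-u_t(x)|\le\sqrt\eps\,\ell^{3/4}.
\]
Suppose that $\tau\ge\tau_0$ and that a configuration is flat throughout
$J_\tau(x):=[x-\tau^{1/4},x+\tau^{1/4}]$. Then Lemma~\ref{ssep} applies around $x$, with
$n=\eps^{-2}\tau$ and $\delta=\tau^{1/4}+o(1)$, as soon as $\delta\le\delta_0$.

\begin{cor}\label{loceq}
Suppose that $|B|\le C\eps^{-1}$ on $[t-\tau_0,t]\times J_{\tau_0}(x)$. On the event that $u_{t-\tau_0}$
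is flat throughout $J_{\tau_0}(x)$, we have $\E_{t-\tau_0}\eta^\bullet_t(x)=\frac14+o(1)$, with a
deterministic bound on the error.
\end{cor}

\begin{proof}
Start $v$ from $u_{t-\tau_0}$. Outside the window, $|B|\le2\eps^{-3/2}$. Lemma~\ref{couple} and
\eqref{exit} give $\E_{t-\tau_0}|u_t-v_t|\le C\tau_0/\eps=o(\sqrt\eps)$ at $x$ and $x\pm\eps$. So $u_t$
and $v_t$ agree at these sites with conditional probability $1-o(1)$. Now apply Lemma~\ref{ssep}.
\end{proof}

We will pass from conditional expectations to time integrals by the following bound. If $Y$ is adapted
and $|Y|\le1$, then on a bounded time interval
\begin{equation}\label{decor}
\Big\|\int(Y_t-\E_{t-\tau}Y_t)\,dt\Big\|_2\le C\sqrt\tau ,
\end{equation}
because the integrands at times more than $\tau$ apart are orthogonal.

\section{Averaging of height-dependent observables}\label{s4}

Fix a box $Q=[t_0,t_1]\times I$, with the endpoints of $I$ rounded to $\eps\Z$. In this section we
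condition on $\F_{t_0}$ and start $X$ at time $t_0$. Put
\[
d(t,x)=\min\{1,\ t-t_0,\ \operatorname{dist}(x,\partial I)^4\},\qquad \omega_*=\frac{\pi}{2\sqrt\eps}.
\]
We call a corner process \emph{controlled}, with constant $A$, if $|B|\le A\eps^{-1/2}$ at the interior
sites of $Q$ and $\sup_Q|u|\le A+1+2\sup_Q|X|$.

Such processes arise by stopping. Suppose that $|u_{t_0}|\le A$ on $I$, and that $|u|\le A$ and
$|B|\le A\eps^{-1/2}$ on $I$ before a stopping time $\sigma$. After $\sigma$, freeze the endpoints of $I$
and set the interior rates to $1$. The resulting \emph{$\sigma$-modification} agrees with $u$ up to
$\sigma$. It is controlled, by the maximum principle for $u-X$.

For a controlled process, all moments of $\sup_Q|u|$ are bounded. Lemma~\ref{grad}(1) with radius
$\eps^{3/8}$ gives $\|\nabla_\eps(u-X)\|_p\le C\eps^{-3/8}$ where $d\ge\eps^{3/4}$. Together with
Lemma~\ref{conv}, this gives $\|u_t(x+\eps\ell)-u_t(x)\|_p\le C_p\sqrt{\eps\ell}$ where
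$d\ge2\eps^{3/4}$. By Markov's inequality and a union bound, for each $t$,
\begin{equation}\label{flat}
\text{outside a negligible event, $u$ is flat at every $(t,x)$ with $d(t,x)\ge2\eps^{3/4}$.}
\end{equation}

\begin{lemma}\label{step}
Let $u$ be controlled, $1\le|\omega|\le\omega_*$ and $\tau=|\omega|^{-3}$. If
$d(t,x)\ge100\max\{\tau,\eps^{3/4}\}$, then
\[
\big\|\E_{t-\tau}e^{i\omega u_t(x)}\big\|_1\le\frac{C(1+D)}{\omega^2},\qquad
\big\|\E_{t-\tau}[\eta_t^\bullet(x)e^{i\omega u_t(x)}]\big\|_1\le\frac{C(1+D)}{\sqrt\eps\,|\omega|^3},
\]
where
\[
D=D(t,x)=\frac1\tau\sum_{|x'-x|\le\eps}\int_{t-\tau}^t\eps\sum_{y\in J_\tau(x)}
p^\eps_{t-r}(x'-y)\,\E|B_r(y)|\,dr .
\]
\end{lemma}

\begin{proof}
We may assume that $|\omega|$ is large. At time $t-\tau$, start an SSEP $v$ that equals $u$ on $I$ and
alternates between two levels on each side of $I$. Then $\E|u-v|\le C$ on $[t-\tau,t]\times I$. Apply
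Lemma~\ref{couple} along a random walk stopped on leaving $J_\tau(x)$. By \eqref{exit} the boundary
contributes $O(\tau)$. Hence
\[
\E|u_t(x')-v_t(x')|\le C\tau(1+D)\qquad\text{for }|x'-x|\le\eps .
\]
The two observables are Lipschitz functions of these three heights, with constants $|\omega|$ and
$C\eps^{-1/2}$ respectively. So replacing $u$ by $v$ costs at most the stated bounds. For $v$, use
\eqref{flat} and Lemma~\ref{ssep} with $\vartheta=\omega\sqrt\eps$, noting that
$\tau\ge c\eps^{3/2}\ge\tau_0$. Outside a negligible event, both conditional expectations are at most
$Ce^{-c\omega^2\sqrt\tau}=Ce^{-c|\omega|^{1/2}}$.
\end{proof}

The height at a given site lies in one of the two cosets of $2\sqrt\eps\Z$ in $\Lambda_\eps$. If $g_0$ is
the restriction of $g$ to that coset, and $y$ belongs to it, then
\begin{equation}\label{fourier}
g(y)=\frac1\pi\int_{-\omega_*}^{\omega_*}\hat g_0(\omega)e^{i\omega y}\,d\omega,\qquad|\hat g_0|\le\|g\| .
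\end{equation}

\begin{lemma}\label{krylov}
Let $u$ be controlled, and suppose that $|B|\le m(u)$ at the interior sites of $Q$, where $m\ge0$ and
$\|m\|\le A$. Then $\E\,m(u_t(x))\le Cd(t,x)^{-2/3}$.
\end{lemma}

\begin{proof}
Let $N=\sup_Qd^{2/3}\E\,m(u)$. Since $m\le A\eps^{-1/2}$, the number $N$ is finite, and the points with
$d\le100\eps^{3/4}$ contribute at most $C$ to it. At any other point,
\[
|\E e^{i\omega u_t(x)}|\le\min\big\{1,\ C(1+N)d^{-2/3}\omega^{-2}\big\}\qquad(|\omega|\le\omega_*).
\]
Indeed, this is trivial if $|\omega|^3\le100/d$. Otherwise Lemma~\ref{step} applies, and
$D\le CNd^{-2/3}$ because $d(r,y)\ge d(t,x)/6$ on its window. Integrating in \eqref{fourier} gives
$\E\,m(u_t(x))\le C(1+N)^{1/2}d^{-1/3}$. Thus $N\le C(1+N)^{1/2}$, so $N\le C$.
\end{proof}

Fix an even Schwartz function $\varrho$ such that $\hat\varrho$ is supported in $[-1,1]$ and equals $1$ on
$[-\frac12,\frac12]$. For a finite measure $g$, let $g^\Theta$ be its convolution with
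$\Theta\varrho(\Theta\,\cdot)$.

\begin{prop}\label{avg}
Let $u$ be any corner process and let $\varphi\in C_c(\operatorname{int}Q)$. Define the event
\[
E_{\eps,A}=\Big\{\sup_Q|u|+\sqrt\eps\sup_Q|B|+\pair{|B|,\one_Q}<A\Big\}.
\]
Then, for $\Theta\ge1$ and with $C=C(A,Q,\varphi)$,
\begin{gather}
\E\Big[\one_{E_{\eps,A}}\int_{-\omega_*}^{\omega_*}|\pair{e^{i\omega u},\varphi}|\,d\omega\Big]\le C,
\label{avg1}\\
\limsup_{\eps\to0}\sup_{\|g\|\le1}
\E\Big[\one_{E_{\eps,A}}\big|\pair{g(u)\eta^\bullet-\tfrac14g^\Theta(u),\varphi}\big|\Big]
\le C\Theta^{-1/2}.\label{avg2}
\end{gather}
\end{prop}

\begin{proof}
Let $\sigma$ be the first time at which the running version of the quantity in $E_{\eps,A}$ reaches $A$,
and pass to the $\sigma$-modification. We may thus drop the indicator and assume that $u$ is controlled,
with the integral of $|B|$ over the interior sites at most $A$. By Fubini's theorem,
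$\pair{D,|\varphi|}\le C$. Let $\pair{\cdot,\cdot}_0$ be the pairing restricted to the sites of one parity.
Lemma~\ref{step} and \eqref{decor} give, for $1\le|\omega|\le\omega_*$,
\begin{equation}\label{modes}
\E|\pair{e^{i\omega u},\varphi}_0|\le C|\omega|^{-3/2},\qquad
\E|\pair{\eta^\bullet e^{i\omega u},\varphi}_0|\le C\big(|\omega|^{-3/2}+\eps^{-1/2}|\omega|^{-3}\big).
\end{equation}
The first bound proves \eqref{avg1}. For \eqref{avg2}, let $g_0$ be as in \eqref{fourier}, and put
$\Theta_1=\eps^{-1/3}$ and $G=2g_0^{\Theta_1}$. We make three replacements inside
$\pair{\cdot,\varphi}_0$ and bound each error in $L^1$.

First we replace $g(u)\eta^\bullet$ by $G(u)\eta^\bullet$. This affects only the frequencies
$|\omega|\ge\Theta_1/2$, where the second bound in \eqref{modes} is $O(|\omega|^{-3/2})$. The error is
$O(\Theta_1^{-1/2})$.

Next we replace $G(u)\eta^\bullet$ by $\frac14G(u)$. Let
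$G^*(y)=\int\Theta_1(1+\Theta_1^2(y-z)^2)^{-1}|g|(dz)$. Then
\[
|G|\le CG^*\le C\Theta_1,\qquad |G(y+z)-G(y)|\le C\Theta_1|z|\,G^*(y)\quad\text{for }|z|\le\Theta_1^{-1}.
\]
As a function on $\Lambda_\eps$, $G^*$ has bounded mass. So \eqref{fourier} and \eqref{modes} give
$\E\pair{G^*(u),\chi}\le C$ for every fixed cutoff $\chi\in C_c(\operatorname{int}Q)$. Outside a negligible
event, a site flips at most $10\eps^{-1/7}$ times during $[t-\tau_0,t]$, so its height moves by
$O(\eps^{5/14})=o(\Theta_1^{-1})$. We may therefore replace $G(u_t)$ by $G(u_{t-\tau_0})$ on both sides, with
error $o(1)$. By \eqref{decor}, we may then replace $\eta_t^\bullet$ by $\E_{t-\tau_0}\eta_t^\bullet$, with
error $O(\Theta_1\sqrt{\tau_0})=o(1)$. By \eqref{flat} and Corollary~\ref{loceq}, replacing this conditional
expectation by $\frac14$ costs $o(1)(1+\E\pair{G^*(u),\chi})=o(1)$.

Finally we replace $G$ by $2g_0^\Theta$. By the first bound in \eqref{modes}, the error is
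$O(\Theta^{-1/2})$.

Neighbouring heights differ by $\sqrt\eps$, so $\pair{2g_0^\Theta(u),\varphi}_0$ equals
$\pair{g_0^\Theta(u),\varphi}+o(1)$. Adding the two parities proves \eqref{avg2}.
\end{proof}

\begin{cor}\label{limit}
Suppose that $u^\eps\to u$ almost surely and locally uniformly, with $u$ continuous. Let $E$ be an event
with $\lim_{A\to\infty}\limsup_\eps\PP(E\setminus E_{\eps,A})=0$. Then $L^\varphi$ exists and is continuous
almost surely on $E$. If the $g_\eps$ have bounded mass, are supported in a fixed compact set, and converge
weakly to $g$, then
\[
\pair{g_\eps(u^\eps)\eta^\bullet,\varphi}\longrightarrow\frac14\int L^\varphi\,dg
\qquad\text{in probability on }E .
\]
\end{cor}

\begin{proof}
By \eqref{avg1}, the Fourier transform of the image of $\varphi\,dt\,dx$ under $u$ is integrable on $E$. For
fixed $\Theta$, $\pair{g_\eps^\Theta(u^\eps),\varphi}$ converges to $\int(L^\varphi)^\Theta\,dg$. Let
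$\Theta\to\infty$ and use \eqref{avg2}.
\end{proof}

\section{Tightness and identification of the limit}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Tightness.} Fix $T,R$, and let $I=[-R-2,R+2]$ and $J=[-R-1,R+1]$. Let $\sigma$ be the first time that
$\sup_I|u^\eps|>A$. By Corollary~\ref{apriori}, $\PP(\sigma\le T)$ is small for large $A$. Before $\sigma$ we
have $|B|\le m(u^\eps)$ on $I$, where $m=2(|b_\eps^\up|+|b_\eps^\dn|)\one_{[-A,A]}$ has bounded mass. Apply
Lemma~\ref{krylov} to the $\sigma$-modification on $[r',T]\times I$. For $r'<r\le T$ and $y\in J$ this gives
\begin{equation}\label{cond}
\E_{r'}\big[\one_{r<\sigma}|B_r(y)|\big]\le C(r-r')^{-2/3}.
\end{equation}
Let $\Psi_t=\int_0^{t\wedge\sigma}P^\eps_{t-r}(\one_JB_r)\,dr$. For the kernel $k$ of \eqref{kernel}, put
$\bar k(r)=\eps\sum_y|k(r,y)|\le2$. Expand the $p$-th power of an increment of $\Psi$ over ordered times, and
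apply \eqref{cond} successively (Khasminskii's argument). With H\"older's inequality and \eqref{kernel},
\[
\|\Psi_t(x)-\Psi_{t'}(x')\|_p\le C\sup_{r'}\int_{r'}^T\frac{\bar k(r)\,dr}{(r-r')^{2/3}}
\le C\Big(\int\bar k^4\Big)^{1/4}\le C\mathsf d^{1/4}.
\]
So $\Psi$ is tight with continuous limit points, and so is $X$. On $\{\sigma>T\}$, the remainder
$u^\eps-X-\Psi$ solves the discrete heat equation in $J$. Its initial data are $u_0^\eps$, and its supremum is
tight. Lemma~\ref{grad}(2) now shows that $u^\eps$ is tight with continuous limit points.

\emph{Identification.} For $\phi\in C_c^\infty(\R)$, the martingale
$M^\eps_t(\phi)=\eps\sum_x\phi(x)M_t(x)$ has jumps $O(\eps^{3/2})$ and bracket
\[
4\int_0^t\eps\sum_x\phi^2\,(a^\up\eta^\up+a^\dn\eta^\dn)\,dr\le Ct .
\]
Take a subsequence along which both $b_\eps^\bullet$ converge vaguely, and along which $u^\eps$ converges
jointly with $M^\eps(\phi)$ for a countable dense set of $\phi$. By Skorokhod's theorem, assume that the
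convergence is almost sure, with limits $u$ and $W(\phi)$.

By Corollary~\ref{apriori} and \eqref{cond}, Corollary~\ref{limit} applies in every box with $\PP(E)=1$. Thus
$u$ has local times. Taking for $g_\eps$ the functions $b^\bullet_\eps$, cut off continuously at a large height,
gives $\pair{B,\varphi}\to\int L^\varphi\,db$. Taking for $g_\eps$ the cutoff itself shows that $\eta^\bullet$
converges weakly to $\frac14$. At bounded rescaled heights the rates are $1+O(\eps)$, so the brackets converge
to $2t\int\phi^2$. The $W(\phi)$ are therefore continuous martingales with these brackets in the filtration of
$(u,W)$. By L\'evy's theorem, $\dot W=\sqrt2\,\xi$ for a white noise $\xi$. Passing to the limit in
\eqref{micro} gives \eqref{SHE}, and Corollary~\ref{apriori} gives \eqref{growth}.

\emph{Convergence.} Under (U1) or (U2), Proposition~\ref{uniq} gives pathwise uniqueness. Uniqueness in law
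follows from the Yamada--Watanabe theorem \cite{Ku}.
\end{proof}

\section{Convergence of the generalized dynamic ASEP}\label{s6}

Put $\rho_\eps=2q/(1+q)$ and $w=\tanh(\eps/2)\tanh(\eps\ff(k)/2)$. A direct computation shows that the rates
are $a^\up=\rho_\eps/(1+w)$ and $a^\dn=\rho_\eps/(1-w)$. Hence, uniformly in $k$,
\begin{equation}\label{bf}
b_\eps^\bullet(\sqrt\eps k)=-\frac{1+O(\eps)}{2\sqrt\eps}\,\tanh\frac{\eps\ff(k)}2 .
\end{equation}
In particular $|B|\le C\eps^{-1/2}$. The bound $k\ff(k)\ge-Ck^2$ gives
$\sgn(y)b^\bullet_\eps(y)\le C|y|$ for all $y$.

\begin{proof}[Proof of Theorem~\ref{iff}(1)]
\emph{Sufficiency.} Condition \eqref{cesaro} implies $\ff(k)=o(k^2)$. Together with the one-sided bound, it also
implies $\sum_{|k|\le n}|\ff(k)|=O(n^2)$. So on compact sets
$b_\eps^\bullet(\sqrt\eps k)=-(1+o(1))\sqrt\eps\,\ff(k)/4$, and the masses are bounded. By \eqref{cesaro}, the
distribution functions converge to that of $-\fa y\,dy/4$. Theorem~\ref{main} applies.

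\emph{Necessity.} Suppose that $u^\eps$ converges to the OU process $u$. Along a subsequence, realize the
convergence almost surely and jointly with $M^\eps(\phi)\to W(\phi)$, as in Section~\ref{s5}. The $W(\phi)$ are
continuous square integrable martingales. Given $u_0$, the field $u$ is Gaussian with
$\Var(u_t(x)-u_{t'}(x'))\ge c|t-t'|^{1/2}$ locally. Hence $\|\iint\varphi e^{i\omega u}\|_2\le C\omega^{-2}$. So $u$
has local times, and Fourier inversion expresses $\E L^\varphi(y)$ as an average of Gaussian densities. In
particular,
\begin{equation}\label{pos}
\E\sup_yL^\varphi(y)<\infty\quad\text{and}\quad\E L^\varphi(y)>0\ \text{ for all }y,
\qquad\text{if }\varphi\ge0,\ \varphi\ne0 .
\end{equation}

For a closed box $Q\subset\{t>0\}$, let $E_Q=\{u>0\text{ on }Q\}$. Where $u^\eps>0$ we have
$|B|\le Cu^\eps-B$. Testing \eqref{micro} against a cutoff around $Q$ therefore shows that $\pair{|B|,\one_Q}$
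stays bounded on $E_Q$. Thus Corollary~\ref{limit} applies with $E=E_Q$.

We claim that $b^\up_\eps$ has bounded mass on each compact $J\subset(0,\infty)$. If not, then along a subsequence
the mass diverges and $g_\eps=|b^\up_\eps|\one_J/\|b^\up_\eps\one_J\|$ converges to a probability measure $g$. As
$|b_\eps^\up(u^\eps)|\eta^\up\le|B|$, Corollary~\ref{limit} gives $\int L^\varphi dg=0$ on $E_Q$ for
$\varphi\in C_c(\operatorname{int}Q)$. Using rational boxes, we see that the measure $g(u)$ vanishes on $\{u>0\}$,
and hence everywhere. This contradicts \eqref{pos} and proves the claim.

By \eqref{bf}, along a further subsequence both $b_\eps^\bullet$ converge vaguely on $(0,\infty)$ to the same measure
$b$. By Corollary~\ref{limit}, $(\partial_t-\partial_x^2)u=b(u)+\dot W$ on the open set $\{t>0,\,u>0\}$. Put
$\tilde b=b+\fa y\,dy/4$. Comparing with the equation for the OU process gives
\[
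\tilde b(u)=\sqrt2\,\xi-\dot W\qquad\text{on }\{t>0,\,u>0\}.
\]
Test this against $\phi(x)$, starting at a time $t_0>0$ and stopping when $\inf_{\operatorname{supp}\phi}u\le1/n$.
The left side gives a process of finite variation. Both this process and $\xi$ are adapted to the filtration of $u$.
Hence so is the stopped increment of $W(\phi)$, which is then a martingale in that filtration. A continuous
martingale of finite variation is constant, so $\tilde b(u)=0$ on $\{t>0,\,u>0\}$. Testing against $G(u)\varphi$ with
$G\in C_c(0,\infty)$ and taking expectations gives $\int G\,\E L^\varphi\,d\tilde b=0$. By \eqref{pos}, $\tilde b=0$.

Thus $b_\eps^\up\to-\fa y\,dy/4$ vaguely on $(0,\infty)$ as $\eps\to0$. The measures $Cy-b_\eps^\up$ are nonnegative
there and their limit has no atoms. So their masses on $(1,2]$ converge, and their largest atom in $(1,2]$ tends to
zero. By \eqref{bf}, the second fact says that $\eps\ff(k)\to0$ uniformly for $\sqrt\eps k\in(1,2]$. The first then
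gives $\sum_{n<k\le2n}\ff(k)=(\frac32\fa+o(1))n^2$ for real $n=\eps^{-1/2}\to\infty$. Summing over dyadic scales proves
the first equality in \eqref{cesaro}. The second is proved in the same way on $\{u<0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}(2)]
Now $B\ge-C(1+|u^\eps|)$. Take $\Gamma$ as in the proof of Lemma~\ref{max}, with $a=1$. For large $C_1$, the function
\[
\underline\psi_r=e^{-Cr}P_r^\eps(u_0^\eps)_+-e^{C_1r}\big(P_r^\eps(u_0^\eps)_-+1+\Gamma\big)
\]
satisfies $(\partial_r-\Delta_\eps)\underline\psi\le-C(1+|\underline\psi+X|)$. The comparison argument of that lemma
gives $u^\eps-X\ge\underline\psi$. Tightness of $u^\eps_t(0)$ thus implies tightness of $P_t^\eps|u_0^\eps|(0)$ for every
$t$. By \eqref{lclt} with $t=1/(4\delta)$, this controls the part $|x|\le\log(1/\eps)$ of the integral in
Definition~\ref{adm}. The rest tends to zero in probability, because $u_0^\eps$ is $\eps^{-1/2}$-Lipschitz.
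\end{proof}

\section{The weakly asymmetric limit}\label{s7}

\begin{proof}[Proof of Theorem~\ref{kpz}]
Passing to a subsequence, using Skorokhod's theorem and conditioning, we may assume that the $h_0^\eps$ are
deterministic, converge locally uniformly, and satisfy $|h_0^\eps(x)|\le A(1+|x|)$.

\emph{A closed equation.} Let $\lambda_\eps=\gamma/\sqrt\eps$ and $z=\zeta+\lambda_\eps h^\eps/2$. By \eqref{alpha},
$\alpha q^{-s}=e^{2z}$. So the up and down rates are $\sqrt q\cosh z/\cosh(z\pm\gamma/2)$, and they lie in $[q,1]$. The
jump generator maps $\sinh z(x)$ to
\[
2\sqrt q\,\sinh(\gamma/2)\cosh z\,(\eta^\up-\eta^\dn)=(\sqrt q\,\Delta-\theta)\sinh z .
\]
This is the identity of \cite{BC,CGM}. It can be checked on the four local shapes, using
$2\sqrt q+\theta=2\sqrt q\cosh(\gamma/2)$. Between jumps, $z$ increases at microscopic speed $\theta\tanh\zeta$, and
$\tanh\zeta\cosh z-\sinh z=-\sinh(z-\zeta)/\cosh\zeta$. Therefore
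\[
Z^\eps=\Phi_\eps(h^\eps):=\frac{2(\sinh z-\sinh\zeta)}{\lambda_\eps\cosh\zeta}
\]
satisfies, in macroscopic variables,
\begin{equation}\label{Zeq}
dZ^\eps=\Big(\sqrt q\,\Delta_\eps Z^\eps
-\frac{2\theta}{\gamma^2\lambda_\eps}\sinh\frac{\lambda_\eps h^\eps}2\Big)dt+dM .
\end{equation}
Here $\theta/\gamma^2\to\frac14$. Also $\Phi_\eps\to\Phi$ in $C^1_{\rm loc}$, because $\zeta\to\infty$ when $\lambda>0$.
The jumps of $Z^\eps$ have size $2\sqrt\eps\,\Phi_\eps'(h^\eps)(1+O(\gamma))$, and
\[
\Phi_\eps'(h^\eps)=\frac{\cosh z}{\cosh\zeta}\le1+\frac{\lambda_\eps}2|Z^\eps| .
\]
When applying earlier lemmas we absorb the factor $\sqrt q\to1$ into the time. In this section $X$ is the stochastic
convolution of the martingales in \eqref{Zeq}.

\emph{Moments.} Let $N(t)=\sup_{r\le t,x}e^{-a|x|}\|Z_r^\eps(x)\|_p$, with $a=(\lambda+1)A$. Then $N(0)\le C$. For fixed
$\eps$, $N(t)$ is finite, since the number of flips at a site has Poisson tails. The reaction term in \eqref{Zeq} has the
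sign opposite to $Z^\eps$. Lemma~\ref{max}, with $K=0$ and exponent $a+1$, and Lemma~\ref{conv} give
\[
N(t)\le CN(0)+C(\eps+\sqrt t)^{1/4}(1+N(t)).
\]
This bounds $N$ on a short time interval independent of $\eps$, and by iteration on every $[0,T]$. The same lemmas show
that $X$ is tight with continuous limit points, and that $\sup_Q|Z^\eps|$ is tight for compact $Q$.

\emph{Bounds on the height.} If $\lambda=0$, it follows that $\sup_Q|h^\eps|$ is tight. If $\lambda>0$, we still need a
lower bound. Let $\underline s$ be the ordinary ASEP with up rate $q$ and down rate $1$. Start it, with the parity of
$s_0$, from a rescaled profile within $2\sqrt\eps$ of $-(A+1)(1+|x|)$. The maps \eqref{update} are monotone, so
$\underline s\le s$ under common clocks. By \cite{BG}, $\exp(\gamma\underline s_t/2+\theta t)$ converges under our
space-time scaling to a solution of the multiplicative SHE. That solution is continuous and strictly positive
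\cite{Mue}. The two centerings differ in the exponent by
$\eps^{-2}\theta t(1-\tanh\zeta)\le\theta t/\gamma^2\le t$. Hence $\sup_Q|h^\eps|$ is tight in this case too.

\emph{Tightness and identification.} The reaction term in \eqref{Zeq} is now locally bounded in probability. By
Lemma~\ref{grad}, $Z^\eps$ and hence $h^\eps$ are tight with continuous limit points. The same lemma shows that
$\nabla_\eps(Z^\eps-X)$ is locally bounded in probability on $\{t>0\}$. By Lemma~\ref{conv}, the increments of $X$ over
distance $\eps\ell$ have $L^p$ norm $O(\sqrt{\eps\ell})$. So at each positive time, the height is flat throughout any fixed
compact interval with probability tending to $1$.

The rates are $1+O(\sqrt\eps)$, so Corollary~\ref{loceq} and \eqref{decor} give
$\pair{\eta^\bullet-\frac14,\varphi}\to0$ in probability. This holds uniformly over compact families of $\varphi$. By
tightness it therefore holds with the random weight $\Phi_\eps'(h^\eps)^2$ inserted. Along a subsequence with
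$h^\eps\Rightarrow h$, the bracket of $\eps\sum_x\phi(x)M(x)$ thus converges to $2\iint\phi^2e^{\lambda h}$. The moment
bounds let us pass to the limit in the martingale problem. Dividing the limiting martingale measure by
$\sqrt2e^{\lambda h/2}$ produces a white noise, and \eqref{Zeq} becomes \eqref{HC}.

\emph{Uniqueness.} Let $w=Z-Z'$ be the difference of two solutions with the same data and noise. Its reaction term has the
sign opposite to $w$, and its noise term is $\lambda w\xi/\sqrt2$. Lemmas \ref{conv} and \ref{max} hold in the continuum,
with $\eps=0$, by the same proofs; in the latter one uses Kato's inequality for $(\psi-\bar\psi)_+$. For large $a$, they show
that $N(t)=\sup_{r\le t,x}e^{-a|x|}\|w_r(x)\|_p$ satisfies $N(t)\le Ct^{1/8}N(t)$. Hence $w=0$ for a short time, and then for
all times. The Yamada--Watanabe theorem completes the proof.
\end{proof}

\appendix

\section{Properties of heat kernels}\label{sA}

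Let $S$ be the random walk with generator $\Delta_\eps$ started at $0$, and let $r=\sqrt t\vee\eps$. We use the following
standard estimates (see \cite{LL} for background):
\begin{gather}
p_t^\eps(x)+r|\nabla_\eps p_t^\eps(x)|\le Cr^{-1}\exp\big(-c\min\{x^2/r^2,|x|/\eps\}\big),\label{gauss}\\
\PP\Big(\sup_{t'\le t}|S_{t'}|\ge R\Big)\le C_m(r/R)^m\qquad\text{for every }m,\label{exit}\\
p_t^\eps(x)/p_t(x)\to1\qquad\text{uniformly in }|x|\le\log(1/\eps),\text{ for fixed }t>0.\label{lclt}
\end{gather}
Let $k(r,y)=p^\eps_{t-r}(x-y)-p^\eps_{t'-r}(x'-y)$, where kernels vanish at negative times. For $t,t'\le T$ and
$|x-x'|\le2$,
\begin{equation}\label{kernel}
\int_0^T\eps\sum_y\big(k^2+|k|\big)e^{a|y-x|}\,dr\le C(a,T)\,\mathsf d .
\end{equation}
Indeed, for a spatial shift $z$ and kernel time $w$, \eqref{gauss} bounds the two sums by
$C\min\{w^{-1/2},z^2w^{-3/2}\}$ and $C|z|w^{-1/2}$, up to a factor $e^{a|z|}$. A time shift $h$ reduces to this case through
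$p^\eps_{w+h}=\E p^\eps_w(\cdot+S_h)$ and Jensen's inequality. The remaining time interval of length $h$ contributes
$O(\sqrt h)$.

\begin{lemma}\label{grad}
Let $\partial_t\psi=\Delta_\eps\psi+B$.
\begin{enumerate}
\item For $r\ge\eps$ we have $|\nabla_\eps\psi_t(x)|\le C(r^{-1}\sup|\psi|+r\sup|B|)$, where the suprema are over
$[t-r^2,t]\times[x-r,x+r]$.
\item Suppose that $\psi$ and $B$ are bounded on $[0,T]\times I$ uniformly in $\eps$, and that the $\psi_0$ are
equicontinuous. Then the $\psi$ are asymptotically equicontinuous on $[0,T]\times I'$ for each compact
$I'\subset\operatorname{int}I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $\psi_t(x)$ and $\psi_t(x+\eps)$ by two backward walks, mirror-coupled until they meet. By gambler's ruin
estimates, they leave the cylinder before meeting with probability $O(\eps/r)$. The expected time until they meet or leave is
$O(\eps r)$.

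(2) Let $\varpi_t$ be the modulus of continuity of $\psi_t$ near $I'$. For small $r$, the representation by one stopped walk
gives $|\psi_{t+h}(x)-\psi_t(x)|\le\varpi_t(r)+Chr^{-2}$. With $t=0$ this controls small times. At times bounded away from
zero, (1) controls $\varpi_t$.
\end{proof}

\section{Uniqueness for the limiting equation}\label{sB}

\begin{prop}\label{uniq}
Under (U1) or (U2), two solutions $u,u'$ of \eqref{SHE} with the same initial data, filtration and noise coincide.
\end{prop}

For a finite measure $b$ and bounded data, uniqueness is due to \cite{ABLM}, with a different notion of solution. We give a
proof because we need unbounded data and Definition~\ref{sol}. Its last step follows the stochastic sewing idea of
\cite{Le,ABLM}.

\begin{proof}
Let $w=u-u'$. Under (U1), Kato's inequality gives $(\partial_t-\partial_x^2)|w|\le C|w|$. By \eqref{growth},
$\sup_{t\le T}\int e^{-\delta x^2}|w_t|\,dx<\infty$ for all $\delta>0$. Testing against a backward heat kernel with a spatial
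cutoff, and removing the cutoff, gives $w=0$.

Now let $b=b_0+\mu$ as in (U2). Put $\mathcal A=|\mu|(u)$ and $\nu=1/3.99$. Constants depend only on $b$ unless indicated, and
all time intervals have length at most $1$. Starting from a time $r-\tau>0$, write $u=\bar u+V+e$. Here $\bar u$ solves
$\partial_t\bar u=\partial_x^2\bar u+b_0(\bar u)$ from $u_{r-\tau}$, and $V$ is the stochastic convolution of $\sqrt2\,\xi$
started at $r-\tau$. Thus $V_r(y)$ is Gaussian with variance $c\sqrt\tau$ and independent of $\F_{r-\tau}$. Let $p^R$ be the
Dirichlet heat kernel of $(-R,R)$. Duhamel's formula and Gronwall's lemma give, for almost every $|y|<R$,
\begin{equation}\label{duh}
|e_r(y)|\le C\iint_{r-\tau<r'<r}p^R_{r-r'}(y,z)\big(|V|\,dr'dz+d\mathcal A\big)
+Ce^{-(R-|y|)^2/4\tau}\sup_{[r-\tau,r]\times\{\pm R\}}|e| .
\end{equation}

\emph{Step 1.} We show that for $0<s<t$,
\begin{equation}\label{kry}
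\E_s\mathcal I_{s,t}\le C(t-s)^{1-\nu},\qquad\text{where }\ \mathcal I_{s,t}=\iint_{s<r<t}p_{t-r}(x-y)\,d\mathcal A .
\end{equation}
Let $k(r,y)=p^R_{t-r}(x,y)$. Let $\sigma\le t$ be the first time after $s$ at which either
$\sup_ye^{-y^2/10}|u(y)|$ exceeds $n$, or the running integral $\iint k\,d\mathcal A$ exceeds $n'$. Put
$\mathcal I=\iint_{s<r<\sigma}k\,d\mathcal A\le n'$. Mollifying $|\mu|$ and using Fatou's lemma and Fourier inversion, we get
\[
\E_s\mathcal I\le C\int_\R|F(\omega)|\,d\omega,\qquad F(\omega)=\E_s\int_s^\sigma\!\!\int k\,e^{i\omega u}\,dy\,dr .
\]
Let $\omega_0=\Lambda(t-s)^{-\nu}$ with $\Lambda\ge1$. For $|\omega|\le\omega_0$ we use $|F|\le t-s$. For $|\omega|>\omega_0$ we
take $\tau=|\omega|^{-1/\nu}$, discard the times $r<s+\tau$, and replace $u_r$ by $\bar u_r+V_r$ using \eqref{duh}. We then
replace $\{r<\sigma\}$ by $\{r-\tau<\sigma\}$ and condition on $\F_{r-\tau}$. The two changes of the time range cost $O(\tau)$,
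and so does the resulting Gaussian factor $e^{-c\omega^2\sqrt\tau}$. The semigroup property gives
\[
|F(\omega)|\le C\tau+C|\omega|\tau^{5/4}(t-s)+C|\omega|\tau\,\E_s\mathcal I+\iint k\,\beta(\omega,y)\,dy\,dr,
\]
where $\beta$ accounts for the boundary term in \eqref{duh}. Before $\sigma$ we have $|u|+|\bar u|\le Cne^{y^2/6}$. So, with
$\varsigma=1-|y|/R$, we may take
\[
\beta(\omega,y)=\min\big\{2,\ C_n|\omega|\exp(R^2/6-R^2\varsigma^2/4\tau)\big\}.
\]
If $|\omega|\ge\varsigma^{-3/4}$, then $\varsigma^2/\tau\ge|\omega|$ and $\beta\le C_n|\omega|e^{-R^2|\omega|/12}$. Thus
$\int\beta\,d\omega\le4\varsigma^{-3/4}+o(1)$ as $R\to\infty$, and the boundary contributes at most $4(t-s)+o(1)$ in total.
Integrating over $\omega$ gives
\[
\E_s\mathcal I\le C\Lambda(t-s)^{1-\nu}+C\Lambda^{2-1/\nu}\,\E_s\mathcal I+o(1).
\]
Fix $\Lambda$ so large that the second term can be absorbed. Letting $n'$, $R$ and $n$ tend to infinity, in this order, proves
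\eqref{kry}.

\emph{Step 2.} Letting $R\to\infty$ in \eqref{duh} and using \eqref{kry}, we get $\E_{r-\tau}|e_r(y)|\le C\tau^{1-\nu}$. This
holds for every $y$, by continuity and Fatou's lemma. Let $U$ be any fixed convex combination of $u$ and $u'$. It has a
decomposition with the same $V$ and the same bound on the remainder. Taking $\tau=|\omega|^{-1/\nu}$ gives
\[
|\E_{r-h}e^{i\omega U_r(y)}|\le C|\omega|^{2-1/\nu}\qquad\text{for }|\omega|\ge h^{-\nu},\ h<r .
\]
By Fourier inversion,
\begin{equation}\label{dens}
\text{given $\F_{r-h}$, the variable $U_r(y)$ has a density bounded by $Ch^{-\nu}$.}
\end{equation}
Apply this to mollifications of $|\mu|$. One application improves the remainder bound to
$\E_{r-h}|e_r(y)|\le C\tau h^{-\nu}$ for $\tau\le h$, and hence
\begin{equation}\label{char}
|\E_{r-h}e^{i\omega U_r(y)}|\le C|\omega|^{1-1/\nu}h^{-\nu}\qquad\text{for }|\omega|\ge h^{-\nu}.
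\end{equation}
Two successive applications give $\|\mathcal I_{s,t}\|_2\le C(t-s)^{1-\nu}$, also in the limit $s\downarrow0$.

\emph{Step 3.} Set $w_t=0$ for $t\le0$, and let $\kappa=0.54$. Let $N$ be the least constant such that
\[
\|w_t(x)-P_hw_{t-h}(x)\|_2\le Nh^\kappa\qquad\text{for all }x,\ h\le1,\ t\le t_0 .
\]
By Duhamel's formula, Gronwall's lemma and Step 2, $N$ is finite. Moreover $\|w_t(x)\|_2\le N$. Decompose
$\mu=\sum_\omega\mu_\omega$ over $\omega=1,2,4,\dots$, where $\mu_1=\mu^1$ and $\mu_\omega=\mu^\omega-\mu^{\omega/2}$ in the
notation of Section~\ref{s4}. Put
\[
Y^\omega=\mu_\omega(u)-\mu_\omega(u')=wH,\qquad H=\int_0^1\mu_\omega'(u'+aw)\,da .
\]
We have $|H|\le C\omega^2$, and $\E_{r-h}H_r^2\le C\omega^3h^{-\nu}$ by \eqref{dens}. Replacing the factor $w_r$ by
$P_hw_{r-h}$, with $h=1/\omega$, gives
\[
\|Y_r^\omega(y)\|_2\le CN\big(\omega^2h^\kappa+\omega^{3/2}h^{-\nu/2}\big)\le CN\omega^{5/3}.
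\]
Now make the same replacement with $h=\omega^{-15/4}$. For large $\omega$, \eqref{char} applies on the support of
$\hat\mu_\omega$, and gives
\[
\|\E_{r-h}Y_r^\omega(y)\|_2\le CN\big(\omega^2h^\kappa+\omega^{3-1/\nu}h^{-\nu}\big)\le CN\omega^{-1/40}.
\]
For bounded $\omega$ this is trivial. If $r\le h$, we condition on $\F_0$, and in both displays only the first term occurs. With
$\delta=t-s$, the orthogonality used in \eqref{decor} yields
\[
\Big\|\int_s^tP_{t-r}Y_r^\omega(x)\,dr\Big\|_2
\le CN\Big(\min\big\{\delta\omega^{5/3},\ \delta^{1/2}\omega^{5/3-15/8}\big\}+\delta\omega^{-1/40}\Big).
\]
The sum over $\omega$ is at most $CN\delta^{5/9}$. The series of integrals converges in probability to
$\int_s^tP_{t-r}(\mu(u)-\mu(u'))(x)$. Indeed, this holds for a kernel in $C_c$ by continuity of the local times, and \eqref{dens}
controls the truncation error. The Lipschitz part of the drift contributes at most $CN\delta$. Therefore
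$N\le Ct_0^{5/9-\kappa}N$, and $N=0$ for some $t_0>0$ depending only on $b$. Iterating proves that $w=0$.
\end{proof}

\begin{thebibliography}{ABLM}

\bibitem[ABLM]{ABLM} S. Athreya, O. Butkovsky, K. L\^e and L. Mytnik. Well-posedness of stochastic heat equation with
distributional drift and skew stochastic heat equation. \emph{Comm. Pure Appl. Math.} 77 (2024). arXiv:2011.13498.

\bibitem[BBL]{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials.
\emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem[BC]{BC} A. Borodin and I. Corwin. Dynamic ASEP, duality and continuous $q^{-1}$-Hermite polynomials.
arXiv:1705.01980.

\bibitem[Ber]{Ber} S. M. Berman. Local times and sample function properties of stationary Gaussian processes.
\emph{Trans. Amer. Math. Soc.} 137 (1969).

\bibitem[BG]{BG} L. Bertini and G. Giacomin. Stochastic Burgers and KPZ equations from particle systems.
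\emph{Comm. Math. Phys.} 183 (1997).

\bibitem[Bor]{Bor} A. Borodin. Symmetric elliptic functions, IRF models, and dynamic exclusion processes. arXiv:1701.05239.

\bibitem[BZ]{BZ} S. K. Bounebache and L. Zambotti. A skew stochastic heat equation. \emph{J. Theoret. Probab.} 27 (2014).

\bibitem[CGM]{CGM} I. Corwin, P. Ghosal and K. Matetski. Stochastic PDE limit of the dynamic ASEP.
\emph{Comm. Math. Phys.} 380 (2020). arXiv:1906.04069.

\bibitem[DP]{DP} C. Donati-Martin and E. Pardoux. White noise driven SPDEs with reflection.
\emph{Probab. Theory Related Fields} 95 (1993).

\bibitem[EL]{EL} A. Etheridge and C. Labb\'e. Scaling limits of weakly asymmetric interfaces. arXiv:1403.2342.

\bibitem[FP]{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes.
\emph{Bernoulli} 16 (2010).

\bibitem[GHR]{GHR} P. Gon\c calves, M. Hairer and M. C. Ricciuti. Scaling limits of a weakly perturbed random interface
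model. arXiv:2512.08771.

\bibitem[GW]{GW} W. Groenevelt and C. Wagenaar. A generalized dynamic asymmetric exclusion process: orthogonal dualities
and degenerations. \emph{J. Phys. A} 57 (2024).

\bibitem[Ku]{Ku} T. G. Kurtz. Weak and strong solutions of general stochastic models.
\emph{Electron. Commun. Probab.} 19 (2014).

\bibitem[L\^e]{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020).

\bibitem[Lig]{Lig} T. M. Liggett. Distributional limits for the symmetric exclusion process. arXiv:0710.3606.

\bibitem[LL]{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem[MH]{MH} M. A. Mu\~noz and T. Hwa. On nonlinear diffusion with multiplicative noise.
\emph{Europhys. Lett.} 41 (1998).

\bibitem[Mue]{Mue} C. Mueller. On the support of solutions to the heat equation with noise.
\emph{Stochastics Stochastics Rep.} 37 (1991).

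\bibitem[RW]{RW} F. Redig and C. Wagenaar. Hydrodynamic limits of the asymmetric Brownian energy process and its dynamic
generalization. arXiv:2611.06361.

\bibitem[Ya]{Ya} K. Yang. KPZ equation from ASEP plus general speed-change drift. arXiv:2409.10513.

\end{thebibliography}

\end{document}
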